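# A Short Proof of the Outage Capacity of the Fading Relay Channel at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract**

Avestimehr and Tse determined the outage capacity of the slow Rayleigh fading relay channel at low SNR and low outage probability, and showed that the Bursty Amplify-Forward protocol attains it. We give an elementary proof of their theorem. A single inequality between real numbers replaces the analysis of the distribution of the relayed SNR, and both bounds on the capacity then follow from the volume of a ball. The same argument gives the outage capacity per unit energy and covers receivers without channel knowledge.

# 1 Introduction

When a wireless link stays in a fade for a whole codeword, a relay can offer the message a second route. Laneman, Tse and Wornell [2] quantified this gain at high SNR. Avestimehr and Tse [1] treated low SNR, where the scarce resource is energy. They found the outage capacity of the half-duplex, frequency-division (FD) relay channel to first order. It is attained by Bursty Amplify-Forward (BAF), in which both nodes spend their energy in a small fraction of the block.

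The hard step in [1] is to estimate the outage probability of BAF. The distribution of the relayed SNR is expressed through a Bessel function, expanded near zero, and convolved with that of the direct link. Meanwhile the duty cycle is sent to zero at a rate tied to the other limits. The related high SNR estimate in the appendix of [2] also finds the law of the relayed term first and then convolves, using bounds on an integral instead of the Bessel function. Atia, Sharif and Saligrama [3] extended the optimality of BAF to smooth fading laws; we know their work only through the account in [4]. Renk et al. [4] added feedback, quoting the estimate of [1].

In this paper we never compute that distribution. We fix the number of nats per active symbol, so that the outage event becomes a dilation of one fixed set, and we cover this set by three simple ones. Table 1 compares the two proofs. Below, $g_{\mathsf{sd}},g_{\mathsf{sr}},g_{\mathsf{rd}}$ are the variances of the source–destination, source–relay and relay–destination gains, and $\mathsf{SNR}_{ij}=g_{ij}\mathsf{SNR}$.

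**Theorem 1.1** ([1, Theorem 1.1]). *As $\epsilon\to0$ and $\mathsf{SNR}\to0$, at arbitrary relative rates, the $\epsilon$-outage capacity of the FD relay channel, in nats, satisfies*

$$C_\epsilon=(1+o(1))\sqrt{\frac{2\,\mathsf{SNR}_{\mathsf{sd}}\mathsf{SNR}_{\mathsf{rd}}\mathsf{SNR}_{\mathsf{sr}}}{\mathsf{SNR}_{\mathsf{rd}}+\mathsf{SNR}_{\mathsf{sr}}}\,\epsilon}.$$

**Theorem 1.2** ([1, Theorem 1.2]). *As $\epsilon\to0$, the $\epsilon$-outage capacity per unit energy satisfies*

$$\mathbf C_\epsilon=(1+o(1))\sqrt{\frac{2g_{\mathsf{sd}}g_{\mathsf{rd}}g_{\mathsf{sr}}}{g_{\mathsf{rd}}+g_{\mathsf{sr}}}\,\epsilon}.$$

| Step | In [1] | Here |
|---|---|---|
| Outage of BAF | Bessel integral, its expansion, limit of a convolution | One inequality and a union bound |
| Duty cycle | Tuned jointly with the limits | A constant multiple of the rate |
| Upper bound | Cut-set bound optimized over band and power splits, with inputs taken independent | Received energy, with any correlation allowed |
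| Unit energy | Concavity of $C_\epsilon$ in SNR | Immediate from the bounds |
| No channel knowledge | A separate pulse position scheme | The same scheme |

Table 1: The steps of the two proofs.

Several ingredients are borrowed. The protocol is from [1]. So is the intuition, given there after Theorem 4.4, that in a typical outage only one of the two relay hops is weak; Lemma 2.1 turns this intuition into the proof. The two cuts are those of Cover and El Gamal [5], and bounding information by received energy is standard in the theory of capacity per unit cost [6]. Our decoder is a form of the subspace angle test used for quasi-static channels by Yang et al. [7]. The only outside results we invoke are the law of large numbers and textbook information inequalities.

# 2 The Shape of the Outage Event

If the direct link and the two hops have signal-to-noise ratios $x,y,z\ge0$, amplifying and forwarding yields the combined ratio

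$$S=x+\frac{yz}{1+y+z}. \tag{1}$$

When one hop is strong, $S$ is nearly the sum of the other two ratios. So for $S$ to be small, either $x+y$ is small, or $x+z$ is small, or no link is strong. The last case needs three fades rather than two, and will be negligible.

**Lemma 2.1.** *Let $0<\eta\le\frac14$ and $A=\frac{1+2\eta}{1-\eta}$. If $S\le\frac{\eta}{1-\eta}$, then*

$$x+y\le A\eta\qquad\text{or}\qquad x+z\le A\eta\qquad\text{or}\qquad \max(x,y,z)\le1/\eta .$$

*Proof.* Since $x\le S<1/\eta$, either the third alternative holds or, by symmetry, we may assume $z>1/\eta$. The fraction in (1) is nondecreasing in $y$ and in $z$. Lowering $z$ to $1/\eta$ and $y$ to $y'=\min(y,1)$ gives

$$S\ge x+\frac{y'}{1+\eta+\eta y'}\ge\frac{x+y'}{1+2\eta}.$$

Hence $x+y'\le A\eta<1$, which forces $y'=y$. □

# 3 Model

We use the model of [1] and write $P=\mathsf{SNR}$. A block has $n$ complex degrees of freedom, divided between two simultaneous bands in proportions $\beta$ and $1-\beta$, where $0<\beta<1$. The relay listens in the first band and transmits in the second:

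$$Y_R=h_{\mathsf{sr}}X_1+Z_R,\qquad Y_1=h_{\mathsf{sd}}X_1+Z_1,\qquad Y_2=h_{\mathsf{sd}}X_2+h_{\mathsf{rd}}X_R+Z_2 .$$

The noise entries are independent $\mathcal{CN}(0,1)$. The gains $h_{ij}\sim\mathcal{CN}(0,g_{ij})$ are independent and fixed throughout the block. We call the triple $h$.

The source maps a uniform message $W$ to $(X_1,X_2)$ without knowing $h$. The relay forms $X_R$ causally from $Y_R$ and $h_{\mathsf{sr}}$. The destination decodes from $(Y_1,Y_2)$ and may know all of $h$. For every $h$, the expected energies $\mathbb E(\|X_1\|^2+\|X_2\|^2)$ and $\mathbb E\|X_R\|^2$ are at most $nP$. Our scheme will meet these constraints for every message and noise realization.

A rate $R>0$ is *achievable with outage probability $\epsilon$* if there are a set $G$ of channel states with $\mathbb P\{h\notin G\}\le\epsilon$ and codes with $\lceil e^{nR}\rceil$ messages such that

$$\mathbb P\{\text{decoding error and }h\in G\}\to0\qquad(n\to\infty).$$

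The supremum of these rates is $C_\epsilon$. As in [1], the capacity per unit energy is $\mathbf C_\epsilon=\sup_{P>0}C_\epsilon/P$. Our upper bound does not involve $\beta$, so it makes no difference whether $\beta$ is fixed or optimized.

We put

$$u=|h_{\mathsf{sd}}|^2,\quad v=|h_{\mathsf{sr}}|^2,\quad w=|h_{\mathsf{rd}}|^2,\qquad \kappa=\frac1{2g_{\mathsf{sd}}g_{\mathsf{sr}}}+\frac1{2g_{\mathsf{sd}}g_{\mathsf{rd}}}.$$

In this notation the theorems say that $C_\epsilon/P$ and $\mathbf C_\epsilon$ are both asymptotic to $\sqrt{\epsilon/\kappa}$.

# 4 The Outage Capacity

## 4.1 The Upper Bound

A code may correlate the source and the relay, and for some channel states this increases the received energy. We will see that correlation only shears the set of bad states, which leaves its volume unchanged.

**Theorem 4.1.** *Let $\gamma=1/g_{\mathsf{sd}}+2/g_{\mathsf{sr}}+2/g_{\mathsf{rd}}$. If $R$ is achievable with outage probability $\epsilon$, then*

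$$\epsilon\ge\kappa r^2e^{-\gamma r}\qquad\text{for every }0<r<R/P. \tag{2}$$

*Proof.* If $Z$ is a standard complex Gaussian vector independent of $(W,T)$, the Gaussian maximum entropy bound gives

$$I(W;T+Z)\le\sum_i\ln(1+\mathbb E|T_i|^2)\le\mathbb E\|T\|^2 .$$

Fix $h$. The pair $(Y_1,Y_2)$ is a function of $(Y_R,\,Y_1,\,h_{\mathsf{sd}}X_2+Z_2)$, so $I(W;Y_1,Y_2)\le nP(u+v)$. Applying the bound to $(Y_1,Y_2)$ itself gives

$$I(W;Y_1,Y_2)\le nP\big(u+w+2\operatorname{Re}(c\,h_{\mathsf{sd}}\bar h_{\mathsf{rd}})\big)\le nP\big(u+|h_{\mathsf{rd}}+c\,h_{\mathsf{sd}}|^2\big),$$

where $c=\mathbb E[X_R^\dagger X_2]/(nP)$. By Cauchy–Schwarz $|c|\le1$, and $c$ depends only on the code and on $h_{\mathsf{sr}}$.

Thus $I(W;Y_1,Y_2)\le nPr$ on the union $F_n$ of the disjoint events

$$\{u+v\le r\}\qquad\text{and}\qquad\{v>r,\ \ u+|h_{\mathsf{rd}}+c\,h_{\mathsf{sd}}|^2\le r\}.$$

Apply Lemma A.1 to each event, conditioning on $h_{\mathsf{sr}}$ in the second and using $\mathbb P\{v>r\}=e^{-r/g_{\mathsf{sr}}}$. This gives $\mathbb P(F_n)\ge\kappa r^2e^{-\gamma r}$.

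On $F_n$, Fano's inequality shows that the error probability is at least $1-Pr/R-\ln2/(nR)$, which has a positive limit. Therefore $\mathbb P(F_n\cap G)\to0$, and $\epsilon\ge\mathbb P(F_n)-o(1)$. □

## 4.2 The Achievable Rate of Bursty Amplify-Forward

We run BAF at a fixed number $\eta$ of nats per active symbol. The outage event then depends on the rate and the SNR only through $t=R/P$.

**Theorem 4.2.** *Let $\eta$ and $A$ be as in Lemma 2.1. Every rate $0<R<\frac\eta2\min(\beta,1-\beta)$ is achievable with outage probability*

$$\kappa A^2t^2+\frac{t^3}{\eta^6g_{\mathsf{sd}}g_{\mathsf{sr}}g_{\mathsf{rd}}},\qquad t=R/P. \tag{3}$$

*Proof.* Put $p=\eta/t$ and $(x,y,z)=p\,(u,v,w)$. Define $S$ by (1), and let $G=\{S>\eta/(1-\eta)\}$. By Lemma 2.1, the complement of $G$ lies in

$$\{u+v\le At\}\ \cup\ \{u+w\le At\}\ \cup\ \{\max(u,v,w)\le t/\eta^2\}.$$

Lemma A.1 with $c=0$ bounds the total probability of the first two events by $\kappa A^2t^2$. Since $\mathbb P\{|h_{ij}|^2\le s\}\le s/g_{ij}$, the last term of (3) bounds the third.

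It remains to check that BAF is reliable on $G$, which is a routine random coding argument. Let $m=\lceil nR/\eta\rceil$, so that $nP/m\to p$. Draw independent codewords $\phi_j\sim\mathcal{CN}(0,I_m)$.

- The source sends $\sqrt{nP}\,\phi_W/\|\phi_W\|$ in the first $m$ symbols of the first band.
- The relay receives $Y_R\in\mathbb C^m$ and sends $\sqrt{nP}\,Y_R/\|Y_R\|$ in the last $m$ symbols of the second band.
- The destination keeps the corresponding outputs $Y_1,Y_2\in\mathbb C^m$. It chooses the $j$ that maximizes $\|\Pi\phi_j\|$, where $\Pi$ is the orthogonal projection onto their span.

Both nodes are otherwise silent. For large $n$, the condition on $R$ puts the two bursts in different halves of the block, so the relay is causal.

Fix $h\in G$ and choose $\rho$ with $\eta<\rho<S/(1+S)$. For $j\ne W$, the codeword $\phi_j$ is independent of $\Pi$, so $\|\Pi\phi_j\|^2$ is a sum of two independent unit exponentials. The probability that it exceeds $\rho m$ for some $j\neq W$ is at most $e^{\eta m}(1+\rho m)e^{-\rho m}\to0$.

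For the true codeword, write $\simeq$ for equality up to a vector whose norm is $o(\sqrt m)$ in probability. The law of large numbers gives $\|\phi_W\|^2/m\to1$ and $\|Y_R\|^2/m\to1+y$. Hence

$$Y_1\simeq a\phi_W+Z_1,\qquad Y_2\simeq b\phi_W+N,$$

where $|a|^2=x$ and $|b|^2=yz/(1+y)$. Here $N$ is white Gaussian noise of variance $\sigma^2=1+z/(1+y)$, independent of $(\phi_W,Z_1)$. Since $|a|^2+|b|^2/\sigma^2=S$, the span of $Y_1,Y_2$ contains

$$T=\bar aY_1+\bar bY_2/\sigma^2\simeq S\phi_W+\sqrt S\,Z,$$

with $Z$ standard Gaussian and independent of $\phi_W$. Therefore, in probability,

$$\frac{\|\Pi\phi_W\|^2}{m}\ge\frac{|T^\dagger\phi_W|^2}{m\|T\|^2}\longrightarrow\frac{S}{1+S}>\rho .$$

So the error probability, averaged over codebooks, tends to zero for each $h\in G$. By bounded convergence, so does the average of $\mathbb P\{\text{error and }h\in G\}$. For each $n$, choose a codebook that is no worse than this average. □

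## 4.3 The Outage Capacity and the Capacity per Unit Energy

*Proof of Theorems 1.1 and 1.2.* Fix $\theta>1$ and let $r=\theta\sqrt{\epsilon/\kappa}$. For small $\epsilon$ we have $\kappa r^2e^{-\gamma r}=\theta^2\epsilon\,e^{-\gamma r}>\epsilon$. Theorem 4.1 then gives

$$C_\epsilon/P\le\theta\sqrt{\epsilon/\kappa}\qquad\text{for every }P .$$

Next fix $0<\theta<1$, choose $\eta$ so that $\theta A<1$, and let $t=\theta\sqrt{\epsilon/\kappa}$. The bound (3) is $(\theta A)^2\epsilon+O(\epsilon^{3/2})$, which is below $\epsilon$ for small $\epsilon$, whatever $P$ is. Theorem 4.2 then gives

$$C_\epsilon/P\ge\theta\sqrt{\epsilon/\kappa}\qquad\text{whenever }tP<\tfrac\eta2\min(\beta,1-\beta).$$

Letting $\theta\to1$ in both bounds proves Theorem 1.1. Taking the supremum over $P$ before letting $\theta\to1$ proves Theorem 1.2. □

# 5 The Role of Channel Knowledge

The scheme of Section 4.2 never uses $h$: both nodes only normalize a vector, and the combination $T$ appears only in the analysis. The upper bound allows the destination to know all three gains. Hence both theorems hold with or without channel knowledge at the receivers, which recovers the non-coherent result of [1, Section 5.1].

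# 6 Extensions

## 6.1 Larger SNR

In Section 4.3 the SNR enters only through the requirement that $tP$ be small. Theorem 1.1 therefore holds whenever $\epsilon\to0$ and $\sqrt\epsilon\,\mathsf{SNR}\to0$, and in particular at any fixed SNR.

## 6.2 Other Fading Laws

Suppose the gains are independent, with densities $f_{ij}$ that are continuous and positive at $0$, and define $g_{ij}=1/(\pi f_{ij}(0))$. The proof of Lemma A.1 shows that the probability there is $(1+o(1))\,r^2/(2gg')$ as $r\to0$, uniformly in $c$. Also $\mathbb P\{|h_{ij}|^2\le s\}=O(s)$. Nothing else about the fading was used, so both theorems remain true. For earlier results on general fading, see [3].

# 7 Conclusion

We have derived the outage capacity of the FD fading relay channel from two observations. Every code fails on two sets of channel states, each a ball or a sheared ball in two of the gains. BAF fails only on two slightly larger balls and on a set where all three links are weak. The volumes of the balls give the constant, and the remaining set is of smaller order.

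# A Appendix: The Probability of a Small Ball

**Lemma A.1.** *Let $a\sim\mathcal{CN}(0,g)$ and $b\sim\mathcal{CN}(0,g')$ be independent. For $|c|\le1$ and $r>0$,*

$$e^{-r/g-2r/g'}\,\frac{r^2}{2gg'}\ \le\ \mathbb P\{|a|^2+|b+ca|^2\le r\}\ \le\ \frac{r^2}{2gg'} .$$

*Proof.* The shear $(a,b)\mapsto(a,b+ca)$ preserves volume and maps the event to a ball of radius $\sqrt r$ in $\mathbb C^2$. So the event has volume $\pi^2r^2/2$. On it, $|a|^2\le r$ and $|b|^2\le2(|b+ca|^2+|a|^2)\le2r$. Multiply the volume by the resulting bounds on the density $(\pi^2gg')^{-1}e^{-|a|^2/g-|b|^2/g'}$. □
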